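\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\renewcommand{\P}{\ensuremath{\mathbb{P}\,}}
\newcommand{\E}{\ensuremath{\mathbb{E}\,}}
\renewcommand{\d}{\ensuremath{\,{\rm d}}}
\newcommand{\e}{\ensuremath{{\rm e}}}
\newcommand{\var}{\ensuremath{{\rm var}\,}}

\begin{document}

\title[Elementary consistency proof for the pathwise LSE]{An elementary proof of strong consistency of the pathwise least-squares estimator for SPDEs with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of K\v r\'i\v z and \v Snup\'arkov\'a on drift estimation in linear SPDEs with additive fractional noise. The theorem states that, as the number of observed Fourier modes grows, the pathwise least-squares estimator (LSE) inherits strong consistency from the theoretical LSE, and that the ratio of the theoretical error to the pathwise error tends to $2H$. The proof covers all Hurst indices $H\in(0,1)$ at once. It uses one explicit integral, Kolmogorov's strong law and the mean value theorem, and it needs neither Wiener chaos estimates nor long-time asymptotics. We also prove directly the consistency of the theoretical LSE, with its speed. For $H\geq 1/2$ the condition obtained is necessary and sufficient, which corrects one case of the earlier criterion.
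\end{abstract}

\maketitle

\section{Introduction}

The drift of a parabolic SPDE can often be recovered on a bounded time interval by observing more and more Fourier modes of the solution. For white noise this was studied in \cite{HR95}. For noise that is fractional in time, the maximum likelihood estimator was treated in \cite{CLP09} ($H\geq 1/2$) and a minimum-contrast estimator in \cite{Kriz2020}. Least-squares estimators for a single fractional Ornstein--Uhlenbeck process observed over a long time were analysed in \cite{HN10} and \cite{HNZ19}.

K\v r\'i\v z and \v Snup\'arkov\'a \cite{KS22} introduced two least-squares estimators in the spectral setting. The theoretical LSE contains Skorokhod integrals, whose evaluation requires the unknown parameter. The pathwise LSE is a fixed point of a function computed from the data. Their main result \cite[Theorem~5.3]{KS22} transfers strong consistency from the first estimator to the second and identifies the limiting ratio of the errors. Related fixed-point estimators for independent copies of a fractional SDE were later studied by contraction arguments in \cite{Marie23} and \cite{ACM25}.

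The only proof of this result known to us is the original one, which has three layers. The variances of the modes are taken from the long-time asymptotics of \cite[Lemma~17]{HNZ19}, in three regimes of $H$. Almost sure convergence is then deduced from hypercontractivity, after all modes are embedded in one Wiener chaos. Finally, the derivative of the fixed-point map is split into four factors whose limits are found separately, with cases depending on the eigenvalues.

In this paper we replace these layers by two observations. First, a single explicit function $J$ gives both the slope of the fixed-point map and, up to a negligible error, the mean energy of a mode. Since $J(\mu)$ decreases and $\mu^{2H}J(\mu)$ increases, the slope obeys a two-sided bound valid for every number of modes. Second, the modes are independent, so the bound $\var I\leq 2(\E I)^2$, true for the energy $I$ of any centered Gaussian process, already gives the required law of large numbers. No decay of correlations in time is needed. Such decay enters only when we verify the consistency of the theoretical LSE, and there it follows from Taylor's formula.

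The estimators, the formula for the slope and the final use of the mean value theorem come from \cite{KS22}. Kolmogorov's strong law is a standard tool in the spectral approach, and we apply it in the manner of \cite{CLP09}; see also \cite{CGH18}. Apart from textbook facts, we quote without proof only the identity \eqref{eq:skor}, on which the construction of the estimators rests. Results of \cite{KS22} are numbered as in the arXiv version.

The paper is organized as follows. Section~\ref{sect:setup} fixes the model and Section~\ref{sect:estimators} recalls the estimators. The slope is bounded in Section~\ref{sect:slope}. Section~\ref{sect:consistency} treats strong consistency; the main result is Theorem~\ref{thm:main}, whose proof does not use Subsection~\ref{subsect:theor}. Section~\ref{sect:conclusions} concludes.

\section{Problem setup}\label{sect:setup}

\subsection{The model}
We consider the equation
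\[
\d X(t)=(\lambda A+B)X(t)\d t+\d B^H(t),\quad X(0)=0,
\]
driven by a cylindrical fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$. The zero initial condition is also assumed in the consistency results of \cite{KS22}. The operators $A$ and $B$ share an orthonormal basis of eigenvectors, with eigenvalues $-\alpha_k\leq 0$ and $-\beta_k\leq 0$. With $\mu_k=\lambda\alpha_k+\beta_k$, the Fourier modes of $X$ are
\begin{equation}\label{eq:OU}
x_k(t)=B^H_k(t)-\mu_k\int_0^t \e^{-\mu_k u}B^H_k(t-u)\d u,
\end{equation}
where the $B^H_k$ are independent real fBms. Modes with $\alpha_k=0$ enter neither estimator, so we assume that all $\alpha_k>0$.

The symbol $\asymp$ means that the ratio of the two sides eventually stays between two positive constants, and $C$ denotes constants independent of $k$ and $N$. We assume the power growth
\begin{equation}\label{eq:power}
\alpha_k\asymp k^{a},\quad \mu_k\asymp k^{b},\qquad 0\leq a\leq b,\quad b>0.
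\end{equation}
This includes the setting of \cite{KS22}, where $A$ and $B$ have orders $2m_1$ and $2m_2$ in dimension $d$. There $a=2m_1/d$ and $b=2\max(m_1,m_2)/d$, with $b=a$ if $B=0$. The main theorem also requires
\begin{equation}\label{eq:div}
\sum_{k=1}^\infty\frac{\alpha_k^2}{(\alpha_k+\beta_k)^{2H}}=\infty,\qquad\text{that is,}\quad 2a+1\geq 2Hb.
\end{equation}

\subsection{Statistical problem}
The parameter $\lambda>0$ is unknown, while $H$, $\alpha_k$ and $\beta_k$ are known. The paths of $x_1,\dots,x_N$ are observed on a fixed interval $[0,T]$. An estimator is strongly consistent if it converges to $\lambda$ almost surely as $N\to\infty$.

\section{The estimators}\label{sect:estimators}

\subsection{Theoretical LSE}
Denote
\[
I_k=\int_0^T x_k^2(t)\d t,\qquad Z_k=\tfrac12x_k^2(T)+\mu_kI_k .
\]
The Skorokhod integral of $x_k$ is its centered Stratonovich integral, namely
\begin{equation}\label{eq:skor}
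\int_0^T x_k(t)\d B^H_k(t)=Z_k-\E Z_k;
\end{equation}
see \cite{HNZ19} and \cite[Section~3]{KS22}. The theoretical LSE is therefore
\begin{equation}\label{eq:theor}
\hat\lambda_N=\lambda-\frac{C_N}{D_N},\qquad C_N=\sum_{k=1}^N\alpha_k(Z_k-\E Z_k),\qquad D_N=\sum_{k=1}^N\alpha_k^2I_k .
\end{equation}

\subsection{Pathwise LSE}
For $\mu>0$ define
\begin{align*}
J(\mu)&=H\int_0^T s^{2H-1}(T-s)\e^{-\mu s}\d s,\\
\Delta(\mu)&=H\int_0^T s^{2H-1}\big(1+\mu(T-s)\big)\e^{-\mu s}\d s .
\end{align*}
The function $J$ decreases strictly to zero, whereas
\begin{equation}\label{eq:J}
\mu^{2H}J(\mu)=H\int_0^\infty u^{2H-1}\Big(T-\frac u\mu\Big)_{\!+}\e^{-u}\d u\quad\text{increases to}\quad TH\Gamma(2H).
\end{equation}

\begin{Lemma}\label{lem:mean}
We have $\E Z_k=\Delta(\mu_k)$, and $\E I_k/J(\mu_k)\to1$ as $k\to\infty$.
\end{Lemma}

\begin{proof}
Drop the index $k$. By \eqref{eq:OU}, $x(t)$ is the average of $B^H(t)-B^H(t-(u\wedge t))$ over $u$ with respect to the exponential law of rate $\mu$. Let $U,U'$ be independent variables with this law. The covariance of fBm gives $\E x^2(t)=f(t)-\frac12g(t)$, where
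\[
f(t)=\E(U\wedge t)^{2H}=2H\int_0^t s^{2H-1}\e^{-\mu s}\d s,\qquad g(t)=\E|U\wedge t-U'\wedge t|^{2H}.
\]
The variables $U\wedge U'$ and $|U-U'|$ are independent and exponential with rates $2\mu$ and $\mu$. Hence $g(t)=2\mu\int_0^t\e^{-2\mu s}f(t-s)\d s$, and so
\[
g'=2\mu(f-g),\qquad 0\leq g\leq f\leq\Gamma(2H+1)\mu^{-2H}.
\]
Integrating $\E x^2=\frac12f+\frac1{4\mu}g'$ over $[0,T]$, we get
\[
\E I=J(\mu)+\frac{g(T)}{4\mu},\qquad \E Z=\tfrac12f(T)+\mu J(\mu)=\Delta(\mu).
\]
By \eqref{eq:J}, the term $g(T)/(4\mu)=O(\mu^{-2H-1})$ is $o(J(\mu))$.
\end{proof}

Thus $\Delta$ is the compensation of \cite{KS22}, written there with incomplete gamma functions. The pathwise LSE $\tilde\lambda_N$ is the largest positive fixed point of
\[
R_N(\Lambda)=\frac1{D_N}\sum_{k=1}^N\alpha_k\Big(\Delta(\alpha_k\Lambda+\beta_k)-\tfrac12x_k^2(T)-\beta_kI_k\Big),
\]
and $\tilde\lambda_N=0$ if there is none. By Lemma~\ref{lem:mean} and \eqref{eq:theor},
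\begin{equation}\label{eq:Rlambda}
R_N(\lambda)=\hat\lambda_N .
\end{equation}

\begin{Remark}\label{rem:atoms}
Almost surely $\hat\lambda_N\neq\lambda$ for all $N$. Indeed, $x_1(T)$ is Gaussian with variance at least $f(T)/2>0$. Given the residual of the regression of the path $x_1$ on $x_1(T)$, the variable $Z_1$ is a quadratic polynomial in $x_1(T)$ with leading coefficient at least $1/2$. So $Z_1$ has no atoms, and by independence neither has $C_N$.
\end{Remark}

\section{Slope of the fixed-point map}\label{sect:slope}

Set
\[
w_k=\alpha_k^2J(\mu_k),\qquad W_N=\sum_{k=1}^Nw_k .
\]
By \eqref{eq:J} we have $w_k\asymp\alpha_k^2\mu_k^{-2H}$, so condition \eqref{eq:div} says that $W_N\to\infty$.

\begin{Lemma}\label{lem:slope}
For every $N$ and every $\Lambda>0$,
\[
R_N'(\Lambda)=(1-2H)\,\frac{W_N}{D_N}\,\theta_N(\Lambda),
\]
where $\theta_N(\Lambda)$ lies between $1$ and $(\lambda/\Lambda)^{2H}$.
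\end{Lemma}

\begin{proof}
Write $\Delta(\mu)=-H\int_0^Ts^{2H-1}\partial_s[(T-s)\e^{-\mu s}]\d s$. Differentiation in $\mu$ and integration by parts give
\[
\Delta'(\mu)=H\int_0^Ts^{2H-1}\partial_s\big[s(T-s)\e^{-\mu s}\big]\d s=(1-2H)J(\mu).
\]
This proves the formula with
\[
\theta_N(\Lambda)=\sum_{k=1}^N\frac{w_k}{W_N}\,\frac{J(\nu_k)}{J(\mu_k)},\qquad \nu_k=\alpha_k\Lambda+\beta_k .
\]
Since $J(\mu)$ decreases and $\mu^{2H}J(\mu)$ increases, $J(\nu_k)/J(\mu_k)$ lies between $1$ and $(\mu_k/\nu_k)^{2H}$. Moreover, $\mu_k/\nu_k$ lies between $1$ and $\lambda/\Lambda$. It remains to average over $k$.
\end{proof}

\begin{Remark}
The function $\theta_N$ decreases strictly to zero. Hence $\Lambda-R_N(\Lambda)$ tends to infinity, and it is strictly increasing for $H\geq1/2$ and strictly convex for $H<1/2$. There are thus at most two positive fixed points, so our definition of $\tilde\lambda_N$ agrees with that of \cite{KS22}. There is exactly one if $R_N(0+)>0$, and for $H\geq1/2$ there is none otherwise. This is \cite[Theorem~4.1]{KS22}.
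\end{Remark}

\section{Strong consistency}\label{sect:consistency}

\subsection{Law of large numbers for the denominator}
We use Kolmogorov's strong law \cite[Theorem~IV.3.2]{Shiryaev}: if the $\xi_k$ are independent and square integrable, $0<W_N\uparrow\infty$ and $\sum_k\var\xi_k/W_k^2<\infty$, then
\[
\frac1{W_N}\sum_{k=1}^N(\xi_k-\E\xi_k)\to0\quad\text{almost surely}.
\]
For a continuous centered Gaussian process $x$, the identity ${\rm cov}\big(x^2(s),x^2(t)\big)=2\big(\E x(s)x(t)\big)^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gauss}
\var\int_0^\tau x^2(t)\d t=2\int_0^\tau\!\!\int_0^\tau\big(\E x(s)x(t)\big)^2\d s\d t\leq2\Big(\E\int_0^\tau x^2(t)\d t\Big)^2 .
\end{equation}
Finally, by \eqref{eq:power} the weights $w_j$ with $k/2\leq j\leq k$ are comparable to $w_k$, so
\begin{equation}\label{eq:weights}
w_k/W_k\leq C/k .
\end{equation}

\begin{Proposition}\label{prop:LLN}
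Under \eqref{eq:power} and \eqref{eq:div}, $D_N/W_N\to1$ almost surely.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:mean}, $\E(\alpha_k^2I_k)/w_k\to1$. As $W_N\to\infty$, this yields $\E D_N/W_N\to1$. By \eqref{eq:gauss} and \eqref{eq:weights},
\[
\frac{\var(\alpha_k^2I_k)}{W_k^2}\leq C\frac{w_k^2}{W_k^2}\leq\frac C{k^2},
\]
so the strong law gives $(D_N-\E D_N)/W_N\to0$ almost surely.
\end{proof}

\subsection{Strong consistency of theoretical LSE}\label{subsect:theor}
The main theorem takes the consistency of $\hat\lambda_N$ as a hypothesis. Here we verify this hypothesis in terms of the eigenvalues. Put
\[
q(\tau)=\int_0^{\tau}(1+u)^{4H-4}\d u .
\]
For large $\tau$ this is of order $1$, $\log\tau$ or $\tau^{4H-3}$ according as $H<3/4$, $H=3/4$ or $H>3/4$.

\begin{Lemma}\label{lem:var}
We have $\var Z_k\asymp\mu_k^2\,\var I_k\asymp\mu_k^{1-4H}q(\mu_kT)$.
\end{Lemma}

\begin{proof}
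For a two-sided fBm $B^H$, consider the stationary process
\[
y(t)=\int_0^\infty\e^{-u}\big(B^H(t)-B^H(t-u)\big)\d u .
\]
Then $\tilde x(t)=y(t)-\e^{-t}y(0)$ is the process \eqref{eq:OU} with unit drift. By self-similarity, $x_k$ has the law of $\mu_k^{-H}\tilde x(\mu_k\,\cdot)$.

Let $U,U'$ be independent standard exponential variables. Since $U'-U$ is distributed as $U$ with an independent symmetric sign, the covariance of $y$ is
\begin{align*}
r(t)&=\tfrac12\E\big(|t+U'|^{2H}+|t-U|^{2H}-|t+U'-U|^{2H}-|t|^{2H}\big)\\
&=\tfrac14\E\big(|t+U|^{2H}+|t-U|^{2H}-2|t|^{2H}\big).
\end{align*}
In particular, $r$ is continuous and $r(0)>0$. Apply Taylor's formula on $\{U\leq t/2\}$; the complement contributes an exponentially small term. We obtain
\begin{equation}\label{eq:r}
r(t)=H(2H-1)t^{2H-2}+O(t^{2H-4}),\qquad t\to\infty .
\end{equation}
(Both facts are known; see \cite{GS17} for the formula and \cite[Theorem~2.3]{ChKM03} for the expansion.) Now
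\[
\E\tilde x(s)\tilde x(t)=r(t-s)-\e^{-s}r(t)-\e^{-t}r(s)+\e^{-s-t}r(0).
\]
As $r(t)\to0$, the last three terms have squared norm $o(\tau)$ in $L^2([0,\tau]^2)$. The squared norm of the first term lies between $\tau\int_0^{\tau/2}r^2$ and $2\tau\int_0^\tau r^2$, so by \eqref{eq:r} it is of order $\tau q(\tau)$. By the equality in \eqref{eq:gauss}, $\var\int_0^\tau\tilde x^2(t)\d t\asymp\tau q(\tau)$. Scaling with $\tau=\mu_kT$ gives the claim for $I_k$. The claim for $Z_k$ follows from the triangle inequality, because $\var x_k^2(T)=O(\mu_k^{-4H})$ is of smaller order.
\end{proof}

\begin{Theorem}\label{thm:theor}
Assume \eqref{eq:power}.
\begin{itemize}
\item[(i)] If $H<1/2$ and $2a+1>b$, then \eqref{eq:div} holds and $\hat\lambda_N$ is strongly consistent.
\item[(ii)] If $H\geq1/2$, then $\hat\lambda_N$ is strongly consistent if and only if \eqref{eq:div} holds.
\end{itemize}
\end{Theorem}

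\begin{proof}
In case (i), \eqref{eq:div} holds because $b>2Hb$. Given \eqref{eq:div}, consistency follows from \eqref{eq:theor}, Proposition~\ref{prop:LLN} and the strong law once $\sum_k\var(\alpha_kZ_k)/W_k^2<\infty$. In case (i), $q$ is bounded, so Lemma~\ref{lem:var} and \eqref{eq:weights} give
\[
\frac{\var(\alpha_kZ_k)}{W_k^2}\leq C\,\frac{\alpha_k^2\mu_k^{1-4H}}{k^2w_k^2}\asymp k^{b-2a-2},
\]
which is summable. In case (ii), $q(\tau)=O(\tau^{2H-1})$, so for $k\geq2$
\[
\frac{\var(\alpha_kZ_k)}{W_k^2}\leq C\frac{w_k}{W_k^2}\leq C\Big(\frac1{W_{k-1}}-\frac1{W_k}\Big),
\]
which is summable as well.

If \eqref{eq:div} fails, then $\E D_N$ is bounded and $D_N$ has a finite limit almost surely. Consistency would force $C_N\to0$. But by independence,
\[
\P(|C_N|\leq\epsilon)\leq\sup_{z\in\mathbb R}\P(|\alpha_1Z_1-z|\leq\epsilon)
\]
for all $N$, and the right-hand side is less than one for small $\epsilon$ by Remark~\ref{rem:atoms}.
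\end{proof}

\begin{Remark}
The case $a=b$ contains Theorems~5.1 and~5.2(i) of \cite{KS22}. In our notation, their Theorem~5.2(ii) asserts consistency when $2a+1>\max(1,4H-2)\,b$. For $H\leq1/2$ this is covered above. For $H>1/2$ that inequality is weaker than \eqref{eq:div}, and the assertion holds precisely when \eqref{eq:div} is added. For instance, it fails for $d=1$, $m_1=1$, $m_2=2$ and $H=0.7$, where $2a+1=5$, $b=4$ and $2Hb=5.6$. Their main theorem assumes \eqref{eq:div} and is not affected.
\end{Remark}

\subsection{Strong consistency of pathwise LSE}
The following theorem contains \cite[Theorem~5.3]{KS22}. The assumption made there that $\beta_k/\alpha_k$ has a limit is not needed.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:power} and \eqref{eq:div}, and let $\hat\lambda_N$ be strongly consistent (as it is under the conditions of Theorem~\ref{thm:theor}). Then, almost surely,
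\[
\lim_{N\to\infty}\tilde\lambda_N=\lambda\qquad\text{and}\qquad\lim_{N\to\infty}\frac{\hat\lambda_N-\lambda}{\tilde\lambda_N-\lambda}=2H .
\]
\end{Theorem}

\begin{proof}
Fix an outcome for which $\hat\lambda_N\to\lambda$, $D_N/W_N\to1$ and $\hat\lambda_N\neq\lambda$ for all $N$. Almost every outcome qualifies, by Proposition~\ref{prop:LLN} and Remark~\ref{rem:atoms}. Since $|1-2H|<1$, we can choose $\epsilon\in(0,\lambda)$ and $\kappa$ with
\[
|1-2H|\Big(\frac\lambda{\lambda-\epsilon}\Big)^{2H}<\kappa<1 .
\]
By Lemma~\ref{lem:slope} and \eqref{eq:Rlambda}, for all large $N$,
\[
|R_N'|\leq\kappa\ \text{ on }[\lambda-\epsilon,\infty)\qquad\text{and}\qquad|R_N(\lambda)-\lambda|\leq(1-\kappa)\epsilon .
\]
So $R_N$ maps $[\lambda-\epsilon,\lambda+\epsilon]$ into itself and has a fixed point there. It has no other fixed point in $[\lambda-\epsilon,\infty)$, hence this one is $\tilde\lambda_N$.

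The mean value theorem, applied to $R_N(\tilde\lambda_N)-R_N(\lambda)=\tilde\lambda_N-\hat\lambda_N$, gives
\[
\hat\lambda_N-\lambda=\big(1-R_N'(\Lambda_N)\big)(\tilde\lambda_N-\lambda)
\]
for some $\Lambda_N$ between $\lambda$ and $\tilde\lambda_N$. The first factor on the right is at least $1-\kappa$, so $\tilde\lambda_N\to\lambda$. Then $\Lambda_N\to\lambda$, and Lemma~\ref{lem:slope} shows that this factor tends to $1-(1-2H)=2H$.
\end{proof}

\begin{Remark}
The speed of convergence is measured in \cite{KS22} by $\sigma_N^2=\var(C_N/\E D_N)$. By Lemma~\ref{lem:var},
\[
\sigma_N^2\asymp W_N^{-2}\sum_{k=1}^N\alpha_k^2\mu_k^{1-4H}q(\mu_kT).
\]
Under the assumptions of Theorem~\ref{thm:main}, both errors are $O(\sigma_N)$ in probability. For $a=b$, the order of $\sigma_N^2$ is $N^{-a-1}$, $N^{-a-1}\log N$ or $N^{-4a(1-H)-1}$ according as $H<3/4$, $H=3/4$ or $H>3/4$.
\end{Remark}

\begin{Remark}
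In Theorem~\ref{thm:main}, power growth can be replaced by $\mu_k\to\infty$, with \eqref{eq:div} read as divergence of the series. Only the variance bound in Proposition~\ref{prop:LLN} has to be changed. Lemma~\ref{lem:var} together with $q(\tau)=O(\tau^H)$ and $w_k\leq C\mu_k^{2-2H}$ gives
\[
\var(\alpha_k^2I_k)\leq Cw_k^2\mu_k^{H-1}\leq Cw_k^{3/2}.
\]
Moreover, $\sum_k w_k^{3/2}W_k^{-2}\leq\sum_k w_kW_k^{-3/2}<\infty$, by comparison with $\int_{W_1}^\infty u^{-3/2}\d u$.
\end{Remark}

\subsection{Example}
Take the stochastic heat equation with mean reversion on a smooth bounded domain in $\mathbb R^d$, with Dirichlet boundary condition. If the diffusivity is unknown, then $a=b=2/d$, and both estimators are strongly consistent for all $H$ and $d$. If the rate of mean reversion is unknown, then $a=0$ and $b=2/d$. Both estimators are then strongly consistent for $H<1/2$ and $d>2$, and for $H\geq1/2$ and $d\geq4H$. For $H\geq1/2$ and $d<4H$, the theoretical LSE is not strongly consistent.

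\section{Conclusions}\label{sect:conclusions}
The theorem of K\v r\'i\v z and \v Snup\'arkov\'a follows from the independence of the modes and the two relations $\Delta'=(1-2H)J$ and $\E I_k/J(\mu_k)\to1$. Together they show that the fixed-point map is eventually a contraction, with slope close to $1-2H$ near the true parameter. This accounts for the factor $2H$. The correlations of the noise in time, and with them the threshold $H=3/4$, matter only for the convergence of the theoretical LSE and its speed.

\end{document}
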